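\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Min{\textsf{Min}}
\newcommand\Max{\textsf{Max}}
\newcommand\G{\mathcal G}
\newcommand\Pol{\mathcal P}
\newcommand\Val{\mathsf{Val}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\clip}{cap}

\title{Mean-Payoff Timed Games Can Afford Exactly One Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mean-payoff timed game, two players move forever through a priced timed automaton, one minimising and the other maximising the long-run average price. These games were known to be undecidable with three clocks, and decidable with one clock and binary price-rates. We show that, with one clock and arbitrary (positive and negative) prices, they are determined and their exact values can be computed in exponential time. The average may be taken per transition, per time unit, or per unit of any non-negative reward. No non-Zeno assumption is needed, and a parity condition may be added. Finite values are rational for the average per transition; in general they are algebraic and can be irrational. As a side result, we show that two clocks already make the games undecidable.
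\end{abstract}

\section{Introduction}

Many controllers are never meant to stop. A scheduler or a power manager is judged by what it spends on average over an unending execution, in an environment that it does not control. Designing the best such controller amounts to solving a two-player game with a \emph{mean-payoff} objective. When spending depends on the timing of actions, the natural arena is a timed automaton~\cite{AD} equipped with prices.

This is the model of \emph{priced timed games} (PTGs for short). Every location belongs to one of two players, \Min{} and \Max{}, who selects a delay and then a transition. Delays are charged at the price-rate of the location, and transitions have a price of their own. The accumulated price can be averaged over the number of transitions or over the elapsed time. To cover both, we divide it by a second accumulated quantity, the \emph{reward}. Player \Min{} wants the reward to diverge and the ratio to be small in the long run. The \emph{value} is the least ratio that he can guarantee, up to an arbitrarily small error.

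\begin{figure}[tbp]
\centering
\begin{tikzpicture}[>=latex,every node/.style={font=\small}]
\node[draw,circle,label=left:$0$] (a) at (0,0) {$\ell_0$};
\node[draw,rectangle,minimum size=7mm,label=above:urgent] (b) at (4,0) {$\ell_1$};
\node[draw,rectangle,minimum size=7mm,label=right:$-2$] (c) at (7,0) {$\ell_2$};
\draw[->] (a) to[bend right=12] (b);
\draw[->] (b) to[bend right=12] node[above] {$x:=0$, price $1$} (a);
\draw[->] (b) to (c);
\draw[->] (c) to[bend left=25] node[below] {$x=1$, $x:=0$, price $2$} (a);
\end{tikzpicture}
\caption{A game whose value per time unit is $\sqrt2$. The circle belongs to \Min{} and the rectangles to \Max{}. Price-rates are written next to locations. Omitted guards are $x\le1$ and omitted prices are $0$.}
\label{fig:ex}
\end{figure}

Figure~\ref{fig:ex} shows a game with one clock $x$. In each round, \Min{} waits $t\le1$ time units in $\ell_0$. Then \Max{} either returns at once, for a price of $1$ in time $t$, or goes through $\ell_2$, for a price of $2t$ in time $1$. With $t=1/\sqrt2$, both answers cost $\sqrt2$ per time unit. For any other $t$, one of them costs more. The value per time unit is therefore $\sqrt2$. Since finite games with integer prices and rewards have rational values, no finite abstraction of this kind preserves the value, even with a single clock.

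\paragraph{Related work.}
With one player, the optimal price per reward is computable under a divergence assumption on rewards, by means of a finite abstraction~\cite{BBL}. With two players, decidability is known for average-time games~\cite{JT} and for games with strong resets~\cite{BBJLR}. Brenguier, Cassez and Raskin~\cite{BCR} proved a variant of mean-payoff timed games undecidable with five clocks. The closest work to ours is by Guha, Jurdzi\'nski, Krishna and Trivedi~\cite{GJKT}, who obtained undecidability with three clocks, and decidability with one clock and binary price-rates. This leaves two cases, for which we know of no published solution: one clock with arbitrary price-rates, and two clocks.

More is known when the objective is to reach a target cheaply. One-clock games with non-negative prices were solved in~\cite{BLMR,HIM} and are PSPACE-hard~\cite{FIS}. Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege~\cite{BGHLM} handled arbitrary prices in \emph{simple} games, which have no resets and only one guard. Monmege, Parreaux and Reynier~\cite{MPR} then allowed resets, with a running time that is exponential for prices in unary. Their algorithm detects whether \Min{} can make the price arbitrarily low, which is one ingredient for comparing a mean payoff with a \emph{given} rational $\lambda$. To compute the value, one must also understand how the answer varies with $\lambda$. With two clocks, the reachability version is undecidable~\cite{BCJ,GOVW}.

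\paragraph{Contributions.}
We settle both remaining cases. Our main result is an \emph{exponential time algorithm for the exact values of one-clock mean-payoff timed games with arbitrary prices}, all numbers being written in binary (Theorem~\ref{thm:main}). It allows any non-negative reward, strict guards, urgent locations, Zeno cycles and a parity condition. With two clocks, we prove undecidability for both usual averages (Theorem~\ref{thm:two}).

The key idea comes from~\cite{BGHLM}. One sweeps the clock interval from right to left, and replaces the right to wait in a location by an instantaneous exit that stands for waiting until the current point of the sweep. Each piece of the solution then comes from an untimed game, and is validated by a condition on slopes. We observe that a whole sweep is described by linear inequalities, so that it can be run with an \emph{unknown} mean payoff and \emph{unknown} values after resets. The value then turns out to be a root of a subdeterminant of these inequalities. This requires a bound on the number of pieces that holds for all real prices, which we obtain by adapting the counting argument of Hansen, Ibsen-Jensen and Miltersen~\cite{HIM}. Other borrowed tools are credited where they are used.

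The proofs omitted from the main text are given in the Appendix.

\section{Mean-payoff timed games: syntax, semantics, and main result}
\label{sec:def}

\paragraph{Notations and definitions.}
A one-clock PTG $\G$ has a finite set $L$ of \emph{locations}, each owned by \Min{} or \Max{}, some of which are \emph{urgent}. It has a finite set $\Delta$ of \emph{transitions} $(\ell,g,R,\ell')$, where the \emph{guard} $g$ is a bounded interval with endpoints in $\mathbb N$, not necessarily closed, and the Boolean $R$ says whether the clock is reset. It also has a \emph{price} $\pi\colon L\cup\Delta\to\mathbb Z$, a \emph{reward} $\rho\colon L\cup\Delta\to\mathbb N$, and a \emph{priority} in $\mathbb N$ for each location. We write $M$ for the largest endpoint of a guard and $|\G|$ for the size of $\G$, with numbers in binary. \emph{Exponential} means at most $2^{|\G|^{O(1)}}$.

A \emph{move} from $(\ell,\nu)\in L\times[0,M]$ consists of a transition $\delta=(\ell,g,R,\ell')$ and a clock value $t\in g$ with $t\ge\nu$, where $t=\nu$ if $\ell$ is urgent. It leads to $(\ell',0)$ if $\delta$ resets the clock, and to $(\ell',t)$ otherwise. A \emph{configuration} is a pair $(\ell,\nu)$ that has a move. As usual we exclude deadlocks: every move leads to a configuration. A \emph{play} is an infinite sequence of consecutive moves. A \emph{strategy} of a player chooses a move after each finite prefix that ends in one of his locations.

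A \emph{weight function} is any map $w\colon L\cup\Delta\to\mathbb R$. It gives the move above the weight $w(\ell)(t-\nu)+w(\delta)$. We write $w[n]$ for the total weight of the first $n$ moves of a play. A play satisfies the \emph{parity condition} if the largest priority that it sees infinitely often is even. Its \emph{payoff} is
\[
\limsup_{n\to\infty}\ \pi[n]/\rho[n]
\]
if it satisfies the parity condition and $\rho[n]\to\infty$, and is $+\infty$ otherwise. Suppose that all priorities are $0$. Taking $\rho=1$ on transitions and $\rho=0$ on locations gives the \emph{average per transition}, and the opposite choice gives the \emph{average per time unit}.

The \emph{upper value} of a configuration is the infimum, over strategies of \Min{}, of the supremum of the payoff over strategies of \Max{}. The \emph{lower value} exchanges the two operators, and is at most the upper value. The game is \emph{determined} if they always agree, and we then write $\Val$ for both.

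\paragraph{Regions and cells.}
Let $0=M_0<\dots<M_k=M$ be the endpoints of the guards, together with $0$. The \emph{regions} are the points $\{M_i\}$ and the intervals $(M_i,M_{i+1})$, ordered from left to right. The closure of a region $I$ is written $\bar I$. A pair $(\delta,J)$ is \emph{enabled} in $(\ell,I)$ if $\delta$ leaves $\ell$, its guard contains the region $J$, and $J\ge I$, with $J=I$ if $\ell$ is urgent. For every $\nu\in I$, these are exactly the pairs such that $(\ell,\nu)$ has a move $(\delta,t)$ with $t\in J$. We call $(\ell,I)$ a \emph{cell} if it enables some pair. Cells partition the configurations, and the cells reachable in one move depend only on the current cell. Their number $Q$ is polynomial in $|\G|$.

\begin{theorem}\label{thm:main}
Let $\G$ be a one-clock PTG.
\begin{enumerate}
\item[(i)] $\G$ is determined, and $\Val$ is constant on each cell.
\item[(ii)] Every finite value is an algebraic number of at most exponential degree. It is rational if $\rho$ vanishes on locations.
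\item[(iii)] The values of all cells can be computed in exponential time, each as $\pm\infty$ or as a minimal polynomial with an isolating interval.
\end{enumerate}
In particular, comparing the value with a rational threshold is in EXPTIME.
\end{theorem}

The strategies that we build for \Max{} also secure the lower limit of $\pi[n]/\rho[n]$, so the choice of $\limsup$ does not affect the value.

The proof compares the value with a real number $\lambda$ through the weight function $\pi-\lambda\rho$. Section~\ref{sec:simple} solves the optimality equations inside one region, for real weights. Section~\ref{sec:general} assembles the regions, handles resets by a fixed point, and studies the dependence on $\lambda$.

\section{Games with one region and no reset}
\label{sec:simple}

A \emph{simple system} on an interval $[a,b]$, possibly a point, is a finite directed multigraph with a real weight $w_e$ on each edge $e$. A \emph{final} node $v$ has no outgoing edge and carries an affine function $\varphi_v$, whose slope we write $-p_v$. Every other node has an owner and at least one outgoing edge. It is either \emph{urgent}, or \emph{waiting} with a real number $p_v$. For final and waiting nodes, we call $p_v$ the \emph{rate} of $v$.

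A \emph{solution} is a family of continuous functions $f_v\colon[a,b]\to\mathbb R$ such that $f_v=\varphi_v$ for final nodes and
\begin{equation}\label{eq:simple}
f_v(t)=\opt\{\,p_v(t'-t)+w_e+f_u(t')\mid e=(v,u),\ t\le t'\le b\,\}
\end{equation}
for the others. Here $\opt$ is $\min$ or $\max$ according to the owner of $v$, and only $t'=t$ is allowed at an urgent node. These are the optimality equations of the simple games of~\cite{BGHLM}. An edge $e=(v,u)$ is \emph{tight} at $t$ if $f_v(t)=w_e+f_u(t)$. The system is \emph{generic} if no simple cycle has weight $0$. In that case, the edges tight at a given $t$ form an acyclic graph.

The next two lemmas are proved in Appendix~\ref{app:simple}. The second one adapts the slope condition of~\cite{BGHLM}.

\begin{lemma}\label{lem:compare}
Let two generic simple systems differ only in their final functions, with $\varphi_v\le\varphi'_v$ for all final $v$. If $f$ and $f'$ are respective solutions, then $f\le f'$.
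\end{lemma}

\begin{lemma}\label{lem:local}
Let $b=r_0\ge r_1\ge\dots\ge r_k=a$. Let $f$ agree with the final functions, and satisfy $f_v(t)=f_v(r_i)+\mu^i_v(r_i-t)$ on each piece $[r_{i+1},r_i]$. Then $f$ is a solution if the following hold for every non-final node $v$.
\begin{enumerate}
\item[(S1)] For all $i$ and all edges $e=(v,u)$, we have $f_v(r_i)\le w_e+f_u(r_i)$ if \Min{} owns $v$, and the reverse inequality if \Max{} does.
\item[(S2)] Some edge leaving $v$ is tight at $r_0$.
\item[(S3)] If $v$ is waiting, then on each piece $\mu^i_v\le p_v$ if \Min{} owns $v$, and $\mu^i_v\ge p_v$ if \Max{} does.
\item[(S4)] On each piece, either some edge leaving $v$ is tight at both ends, or $v$ is waiting and $\mu_v^i=p_v$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:sweep}
Consider a generic simple system with $m$ nodes and edges in total, whose equations at $t=b$ have a real solution. It has a solution as in Lemma~\ref{lem:local} with at most $m^{2m}$ pieces, in which every $\mu_v^i$ is the rate of some node.

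If $a,b$ are integers and all data are rationals of at most $s$ bits, this solution is described by numbers of $2^{m^{O(1)}}s$ bits and can be computed in time $2^{m^{O(1)}}s^{O(1)}$.
\end{proposition}

\begin{proof}
\emph{The sweep.} We start from a solution at $b$. Suppose that $f$ has been built on $[r,b]$, with $r>a$, and satisfies (S1)--(S4) there. Following~\cite{BGHLM}, give each waiting node $v$ an edge of weight $0$ to a new final node, its \emph{clone}, with function $t\mapsto f_v(r)+p_v(r-t)$. This edge is tight at $r$. By (S2) and (S4), every non-final node now has an outgoing edge tight at $r$.

On the acyclic graph of tight edges, we assign a \emph{key} $(\mu_v,j_v)$ to each node. A final node or clone of rate $p$ has key $(p,0)$. For any other node,
\[
(\mu_v,j_v)=\opt\{(\mu_u,j_u+1)\mid (v,u)\text{ is tight at }r\}
\]
in the lexicographic order. We \emph{select} one edge that attains this optimum.

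Extend $f$ by $f_v(t)=f_v(r)+\mu_v(r-t)$ down to $r'$, the largest $t\in[a,r)$ at which an edge that was not tight at $r$ becomes tight. If there is no such $t$, let $r'=a$. Condition (S1) holds at $r'$: for edges tight at $r$ by the definition of $\mu_v$, and for the others by the choice of $r'$. The edges to the clones give (S3). A selected edge has $\mu_u=\mu_v$, which gives (S4). This completes one round.

\emph{Counting the rounds.} Compare the keys of two consecutive rounds, called old and new. They differ at some node. Indeed, the edge $(v,u)$ that became tight has old rates $\mu_u<\mu_v$ if \Min{} owns $v$, and $\mu_u>\mu_v$ if \Max{} does, which is impossible for the new rates. Note also that every edge selected in the old round is tight in the new one, if we identify the two clones of a node.

Let $\kappa$ be the least key such that the set of nodes with key $\kappa$ changes. A node whose old or new key is below $\kappa$ thus has the same key in both rounds.
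\begin{itemize}
\item Let $v$ be a node of \Min{} with old key $\kappa$, and let $(v,u)$ be its old selected edge. The old key of $u$ is below $\kappa$, so it is unchanged. Hence the new key of $v$ is at most $\kappa$, and therefore equals $\kappa$.
\item Let $v$ be a node of \Max{} with new key $\kappa$, and let $(v,u)$ be its old selected edge. This edge is still tight, so the new key of $u$ satisfies $(\mu_u,j_u+1)\le\kappa$. The key of $u$ is thus unchanged. Hence the old key of $v$ is at most $\kappa$, and therefore equals $\kappa$.
\end{itemize}
So nodes of \Min{} can only acquire the key $\kappa$, and nodes of \Max{} can only lose it. For each possible key, in increasing order, count the nodes of \Min{} with that key minus those of \Max{}. The resulting vector increases strictly, in the lexicographic order, at each round. No assignment of keys can therefore occur twice. A non-final node has at most $m^2$ possible keys, so there are at most $m^{2m}$ rounds. By Lemma~\ref{lem:local}, the result is a solution.

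\emph{Complexity.} To find the solution at $b$, try all acyclic choices of one edge per non-final node, propagate the final values along them, and test the equations. Now scale the weights, rates and final functions to integers. In each round but the last, $r-r'$ is the slack of an edge divided by a difference of two rates. So the common denominator of $r$ and the $f_v(r)$ is multiplied by at most such a difference, and bit lengths grow linearly with the number of rounds.
\end{proof}

\section{Solving general one-clock games}
\label{sec:general}

We fix a one-clock PTG $\G$. A weight function $w$ is \emph{generic} if there is no simple cycle of $\G$ on which the weights of the transitions sum to $0$. We let
\[
W=1+M\max_{\ell\in L}|w(\ell)|+\max_{\delta\in\Delta}|w(\delta)|,
\]
so that every move has weight at most $W-1$ in absolute value.

\paragraph{The capped equation.}
A \emph{potential} $h$ consists of a continuous function $h_{\ell,I}\colon\bar I\to\mathbb R$ for each cell $(\ell,I)$. For a configuration $c=(\ell,\nu)$ with $\nu\in I$, we write $h(c)=h_{\ell,I}(\nu)$. Let $L_0$ be the set of $\ell$ such that $(\ell,\{0\})$ is a cell. For $z\in\mathbb R^{L_0}$ and $\nu\in\bar I$, define
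\[
(B^zh)_{\ell,I}(\nu)=\opt\big\{w(\ell)(t-\nu)+w(\delta)+y\big\}.
\]
The optimum is that of the owner of $\ell$. It ranges over the enabled pairs $(\delta,J)$ and over $t\in\bar J$ with $t\ge\nu$, where $t=\nu$ if $\ell$ is urgent. If $\ell'$ is the target of $\delta$, then $y=z_{\ell'}$ when $\delta$ resets the clock, and $y=h_{\ell',J}(t)$ otherwise. We write $Bh$ for $B^zh$ with $z_\ell=h(\ell,0)$. By continuity, $Bh(c)$ is the infimum or supremum, over the actual moves $c\to c'$, of the weight of the move plus $h(c')$. This takes care of strict guards.

The equation $h=Bh$ has no solution when a player can make the weight drift. We therefore truncate potentials, in the spirit of progress measures for energy games~\cite{BCDGR}, but on both sides. For $C\ge0$, let $\clip(y)=\max(-C,\min(0,y))$.

For a fixed $z$, the equation $h=\clip(B^zh)$ splits into one simple system $S_I$ on each $\bar I=[a,b]$. For each cell $(\ell,I)$, the system $S_I$ has three nodes.
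\begin{itemize}
\item The node $\ell^2$ is an urgent node of \Max{}, with edges of weight $0$ to $\ell^1$ and to a final node with constant function $-C$.
\item The node $\ell^1$ is an urgent node of \Min{}, with edges of weight $0$ to $\ell^0$ and to a final node with constant function $0$.
\item The node $\ell^0$ has the owner of $\ell$. It is urgent if $\ell$ is, and waiting with rate $w(\ell)$ otherwise. Each transition $\delta$ from $\ell$ to $\ell'$ whose guard contains $I$ gives it an edge of weight $w(\delta)$. This edge goes to a final node with constant function $z_{\ell'}$ if $\delta$ resets the clock, and to $(\ell')^2$ otherwise.
\end{itemize}
Suppose moreover that $\ell$ is not urgent and that $(\ell,I^+)$ is a cell, where $I^+$ is the region following $I$. Then $\ell^0$ also has an edge of weight $0$ to a final node with function $t\mapsto w(\ell)(b-t)+y$, where $y$ is the value of $\ell^0$ at $b$ in the solution of $S_{I^+}$. This edge accounts for the enabled pairs with $J>I$.

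Given solutions of all these systems, let $h_{\ell,I}$ be the function of $\ell^2$ in $S_I$. By induction from the last region to the first, the function of $\ell^0$ is $(B^zh)_{\ell,I}$. Hence $h=\clip(B^zh)$.

Let $U$ be a set of cells. We say that $h$ \emph{separates} $U$ if, for some $\theta\in[-C,0]$, we have $h\le\theta-W$ on the cells of $U$ and $h\ge\theta+W$ on all other cells.

\begin{lemma}\label{lem:exist}
Let $w$ be generic and $C>3QW$. For each $z\in[-C,0]^{L_0}$, the systems $S_I$ have unique solutions, and the resulting potential $h^z$ separates some set of cells. The map $F$ defined by $F(z)_\ell=h^z(\ell,0)$ is a monotone self-map of $[-C,0]^{L_0}$.
\end{lemma}

\begin{proof}
At $t=b$, the equations of $S_I$ ask for a fixed point of a monotone map on the values of the nodes $\ell^2$, which range over $[-C,0]$. One exists by the Knaster--Tarski theorem. So Proposition~\ref{prop:sweep} applies to each region in turn, from right to left. Lemma~\ref{lem:compare} gives uniqueness and monotonicity in $z$.

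All rates in $S_I$ are $0$ or of the form $w(\ell)$, so $h^z$ varies by less than $W$ on each cell. Each cell thus forbids an interval of choices for $\theta$ of length less than $3W$. As $C>3QW$, some $\theta\in[-C,0]$ remains.
\end{proof}

A separating potential gives strategies to both players, even if it solves the capped equation only approximately.

\begin{lemma}\label{lem:strat}
Let $w$ be any weight function and $0\le\eta\le1$. Suppose that $h$ separates $U$ and that
\[
\clip(Bh-\eta)\le h\le\clip(Bh).
\]
From outside $U$, \Max{} can keep the play outside $U$ and ensure $w[n]\ge-C-1$ for all $n$. From $U$, \Min{} can keep the play in $U$ and ensure $w[n]\le C+1+\eta n$ for all $n$.
\end{lemma}

\begin{proof}
Outside $U$ we have $h>-C$, hence $h\le Bh$. So \Max{} can ensure that the $n$-th move $c\to c'$, of weight $\omega$, satisfies $\omega+h(c')\ge h(c)-2^{-n}$: he has such a move, and all moves of \Min{} are of this kind. Then $h(c')\ge\theta+W-(W-1)-\frac12>\theta$, so $c'$ is outside $U$. Summing the inequalities gives the bound, as $h$ takes its values in $[-C,0]$.

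In $U$ we have $h<0$, hence $Bh\le h+\eta$. In the same way, \Min{} ensures $\omega+h(c')\le h(c)+\eta+2^{-n}$. Then $h(c')\le\theta+\frac12<\theta+W$, so $c'$ is in $U$, and we sum again.
\end{proof}

\paragraph{Sweeping with an unknown mean payoff.}
Let $w_\lambda=\pi-\lambda\rho$. Let $w_{\lambda,\eps}$ be obtained from it by adding $\eps$ to every transition, so that $w_{\lambda,\eps}[n]=w_\lambda[n]+\eps n$. For an integer $d$, let $\Pol_d$ be the finite set of integer polynomials of degree at most $d$ whose coefficients have absolute values summing to at most $2^d$. If $\rho$ vanishes on locations, we keep in $\Pol_d$ only the polynomials of degree at most $1$. The following proposition is the core of the proof.

\begin{proposition}\label{prop:param}
For every real $\lambda$, there is a unique set $U_\lambda$ of cells such that, for some $K$ and some $\eps>0$:
\begin{enumerate}
\item[(i)] from outside $U_\lambda$, \Max{} can keep the play outside $U_\lambda$ and ensure $w_\lambda[n]\ge-K$ for all $n$;
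\item[(ii)] from $U_\lambda$, \Min{} can keep the play in $U_\lambda$ and ensure $w_\lambda[n]\le K-\eps n$ for all $n$.
\end{enumerate}
Moreover, there is an exponential $d\ge1$, depending only on $|\G|$, such that:
\begin{enumerate}
\item[(iii)] $U_\lambda$ depends only on the signs of $p(\lambda)$ for $p\in\Pol_d$;
\item[(iv)] if $\lambda=\alpha/\beta$ with integers $\alpha$ and $\beta\ge1$, then (ii) holds for every positive $\eps$ smaller than $\eps_\lambda=(2\max(|\alpha|,\beta))^{-d}$, for a suitable $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The guarantees (i) and (ii) cannot hold from the same configuration, which gives uniqueness.

\emph{Patterns.} A \emph{pattern} records the discrete choices of a sweep over all regions. It consists of a set $U$ of cells and, for each system $S_I$:
\begin{itemize}
\item a number of pieces, within the bound of Proposition~\ref{prop:sweep};
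\item for each node and piece, an expression for $\mu_v^i$, either $0$ or $\pi(\ell)-\lambda\rho(\ell)$ for some $\ell$;
\item the edge that witnesses each instance of (S2), and the edge or the equality of rates that witnesses each instance of (S4).
\end{itemize}
To a pattern we attach a system of constraints for the weight function $w=w_{\lambda,\eps}$. Its unknowns are $C$, $\theta$, a number $W'$, the points $r_i$ and the values $f_v(r_i)$ of all the systems $S_I$. The coordinate $z_\ell$ is identified with the value of $\ell^2$ in $S_{\{0\}}$. The constraints say that:
\begin{itemize}
\item $b=r_0\ge\dots\ge r_k=a$ and $f_v(r_{i+1})=f_v(r_i)+\mu_v^i(r_i-r_{i+1})$;
\item the final nodes take their prescribed values, and (S1)--(S4) hold with the recorded witnesses;
\item $W'\ge1\pm Mw(\ell)\pm w(\delta)$ for all $\ell$, $\delta$ and all choices of signs, and $-C\le\theta\le0$;
\item at each $r_i$, the node $\ell^2$ of $S_I$ has value at most $\theta-W'$ if $(\ell,I)\in U$, and at least $\theta+W'$ otherwise.
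\end{itemize}
If the constraints are feasible, Lemma~\ref{lem:local} yields a potential with $h=\clip(Bh)$ that separates $U$. This does not need genericity. Conversely, if $w_{\lambda,\eps}$ is generic, then some pattern is feasible: take a fixed point $z$ of the monotone map $F$ of Lemma~\ref{lem:exist}, and record the sweeps that compute $h^z$.

\emph{Signs of minors.} The constraints have the form
\begin{equation}\label{eq:lp}
A(\lambda)\,\xi\le c(\lambda)+\eps c',
\end{equation}
where $\xi$ is a vector of exponentially many unknowns. The entries of $A$ and $c$ are affine in $\lambda$, the vector $c'$ is constant, and all coefficients are integers of polynomial bit length. Comparisons between rates are rows whose left-hand side is zero.

The feasibility of a linear system $A\xi\le c$ depends only on the signs of the minors of $(A\mid c)$. Indeed, by Farkas' lemma, it is infeasible if and only if $yc<0$ for some extreme ray $y$ of the cone $\{y\ge0\mid yA=0\}$. The support of such a ray is a minimal dependent set of rows of $A$. These sets are determined by the vanishing minors. For each of them, Cramer's rule expresses the entries of the dependency $y$, and the number $yc$, as signed minors times a common factor.

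In~\eqref{eq:lp}, $\eps$ occurs in one column only. Every minor is therefore of the form $p(\lambda)+\eps q(\lambda)$. It has at most exponential order, so expanding the determinant shows that $p,q\in\Pol_d$ for an exponential $d$. If $\rho$ vanishes on locations, then $\lambda$ too occurs only in the last column, and $p,q$ have degree at most $1$, as required.

\emph{Conclusion.} Fix $\lambda$. On some interval $0<\eps<\eps_\lambda$, each $p(\lambda)+\eps q(\lambda)$ with $p,q\in\Pol_d$ has the sign of $p(\lambda)$, or that of $q(\lambda)$ if $p(\lambda)=0$. For $\lambda=\alpha/\beta$, the number $\eps_\lambda$ given in (iv) is suitable, because a non-zero $|p(\lambda)|$ is at least $\beta^{-d}$, while $|q(\lambda)|\le\beta^{-d}/\eps_\lambda$.

The function $w_{\lambda,\eps}$ is generic for all but finitely many $\eps$. So some pattern is feasible at one point of $(0,\eps_\lambda)$, and hence on the whole interval. It is also feasible at $\eps=0$: for fixed $\lambda$, the pairs $(\xi,\eps)$ satisfying~\eqref{eq:lp} form a polyhedron, whose projection is closed. Let $U_\lambda$ be the set $U$ of this pattern. Lemma~\ref{lem:strat}, with $\eta=0$, gives (i) when applied to $w_{\lambda,0}$, and gives (ii) and (iv) when applied to $w_{\lambda,\eps}$.

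Finally, if $\lambda'$ gives the same signs to $\Pol_d$ as $\lambda$, then the same pattern is feasible at $(\lambda',\eps)$ for all small $\eps>0$. Hence $U_{\lambda'}=U_\lambda$.
\end{proof}

\begin{example}
In Figure~\ref{fig:ex}, with time as the reward, the two kinds of rounds have $w_\lambda$-weights $1-\lambda t$ and $2t-\lambda$. Player \Min{} can make both negative exactly when $\lambda>\sqrt2$. So $U_\lambda$ contains all cells for $\lambda>\sqrt2$, and is empty otherwise. The change occurs at a root of $\lambda^2-2$, which is, up to sign, the determinant of the two constraints.
\end{example}

\paragraph{Computing the sets $U_\lambda$.}
There may be doubly exponentially many patterns, so we do not enumerate them. We use instead the nested binary search of Dang, Qi and Ye~\cite{DQY}, which finds a fixed point of a monotone self-map of $\{0,\dots,N\}^k$ with $(O(\log N))^k$ evaluations.

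\begin{proposition}\label{prop:compute}
For a rational $\lambda$ of $s$ bits, $U_\lambda$ can be computed in time $(2^{|\G|}s)^{|\G|^{O(1)}}$.
\end{proposition}

\begin{proof}
Write $\lambda=\alpha/\beta$, and let $\eta=\eps_\lambda/(4|L|)$ and $w=w_{\lambda,2\eta}$. The transitions of a simple cycle weigh a multiple of $1/\beta$ plus a number in $(0,1/\beta)$, so $w$ is generic. Let $C$ be the least integer above $3QW$, and note that $1/\eta$ is an integer.

Rounding each coordinate of $F$ down to a multiple of $\eta$ gives a monotone self-map of the grid $(\eta\mathbb Z\cap[-C,0])^{L_0}$. We compute a fixed point $z$ of this map by~\cite{DQY}, and return a set $U$ separated by $h=h^z$. Each evaluation of $F$ applies Proposition~\ref{prop:sweep} to polynomially many regions in turn, which multiplies bit lengths by an exponential factor in all. Since $\log(C/\eta)$ is at most $s$ times an exponential, the time bound follows.

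We have $z_\ell\le h(\ell,0)<z_\ell+\eta$ for all $\ell\in L_0$. Hence $Bh-\eta\le B^zh\le Bh$, and Lemma~\ref{lem:strat} applies. From $U$, \Min{} ensures $w_\lambda[n]\le C+1-\eta n$, so $U\subseteq U_\lambda$ by Proposition~\ref{prop:param}(i). From outside $U$, \Max{} ensures $w_\lambda[n]\ge-C-1-2\eta n$. From $U_\lambda$, however, \Min{} ensures $w_\lambda[n]\le K-3\eta n$ by Proposition~\ref{prop:param}(iv). So $U_\lambda\subseteq U$.
\end{proof}

\paragraph{Divergence and parity.}
For the average per transition, the sets $U_\lambda$ already determine the values. In general, \Min{} might make $w_\lambda$ decrease only by staying in a cycle that earns no reward or violates the parity condition. We combine his goals by \emph{switching} between strategies, as in~\cite{BGHLM}: one strategy makes progress, and another one recovers what this progress has cost.

Call a set $X$ of cells a \emph{subarena} if every cell of $X$ has a move into $X$. Let $\G[X]$ be the game obtained by splitting each guard into regions and deleting the transitions that lead outside $X$. We keep for it the regions of $\G$. It is a one-clock PTG of polynomial size, and its plays from $X$ are the plays of $\G$ that remain in $X$. From now on, $d$ is an exponential that is large enough for all the games $\G[X]$. The next proposition is proved in Appendix~\ref{app:parity}.

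\begin{proposition}\label{prop:parity}
For every real $\lambda$, there is a set $X_\lambda$ of cells such that:
\begin{enumerate}
\item[(i)] from $X_\lambda$, \Min{} can ensure the parity condition together with $w_\lambda[n]\le K-\eps n$ and $\rho[n]\ge\eps n-K$ for all $n$, for some constants $K$ and $\eps>0$;
\item[(ii)] from outside $X_\lambda$, \Max{} can ensure that the parity condition fails, or $\rho[n]$ is bounded, or $w_\lambda[n]$ is bounded from below.
\end{enumerate}
The set $X_\lambda$ depends only on the signs of $p(\lambda)$ for $p\in\Pol_d$. For rational $\lambda$, it can be computed within a bound of the form given in Proposition~\ref{prop:compute}.
\end{proposition}

\paragraph{Computing the values.}
We use the following result of Kannan, Lenstra and Lov\'asz~\cite{KLL}. The minimal polynomial of an algebraic number of degree at most $d$ and height at most $H$ can be computed from $O(d^2+d\log H)$ of its binary digits, in time polynomial in $d$ and $\log H$.

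\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R>0$ bound the reward of a move. From $X_\lambda$, the strategy of \Min{} in Proposition~\ref{prop:parity} makes the reward diverge and gives
\[
\frac{\pi[n]}{\rho[n]}\le\lambda+\frac{K-\eps n}{\rho[n]}
\]
for large $n$. As $\rho[n]\le Rn$, the upper value is at most $\lambda-\eps/R$. From outside $X_\lambda$, the strategy of \Max{} gives either payoff $+\infty$ or $\liminf\pi[n]/\rho[n]\ge\lambda$, so the lower value is at least $\lambda$. Since this holds for all real $\lambda$, the two values coincide, and
\begin{equation}\label{eq:threshold}
\Val(c)<\lambda\quad\text{if and only if}\quad\text{the cell of $c$ is in $X_\lambda$}.
\end{equation}
This proves (i).

Let $v$ be a finite value. If $v$ were not a root of a non-zero polynomial of $\Pol_d$, then $X_\lambda$ would be constant for $\lambda$ near $v$, contradicting~\eqref{eq:threshold}. This proves (ii). It also gives $|v|\le2^d$ by Cauchy's bound, and a minimal polynomial of height at most $4^d$ by Mignotte's bound on factors.

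For (iii), we detect infinite values by testing~\eqref{eq:threshold} at $\lambda=\pm(2^d+1)$. For a finite value, bisection with~\eqref{eq:threshold} gives $d^{O(1)}$ digits. These suffice to recover the minimal polynomial by~\cite{KLL}, and to isolate the root by the standard root separation bound. There are exponentially many tests, each at a rational of exponential bit length, so the total time is exponential.
\end{proof}

Taking $\lambda=\Val(c)$ in~\eqref{eq:threshold} also shows that \Max{} has an optimal strategy whenever the value is finite.

The threshold problem is PSPACE-hard for both usual averages. Indeed, it is PSPACE-hard to decide whether the reachability value of an acyclic simple game, started with clock value $0$, is at least a given $c$~\cite{FIS}. Scale all prices to integers, give the target rate $0$, and add a resetting transition from it to the initial location, with guard $x=1$ and price $-c$. Every round lasts one time unit and has boundedly many moves. So the mean-payoff value is non-negative exactly when the reachability value is at least $c$. We do not close the gap between this lower bound and EXPTIME.

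\section{Beyond one clock}
\label{sec:two}

The definitions of Section~\ref{sec:def} extend as usual to two clocks $x$ and $y$, which advance together and are tested and reset separately. Theorem~\ref{thm:main} does not extend.

\begin{theorem}\label{thm:two}
It is undecidable whether the upper value of a two-clock PTG is at most $0$, both for the average per transition and for the average per time unit. This holds for games with bounded clocks and no urgent location, in which time diverges along every play.
\end{theorem}

We reduce from the halting problem for two-counter machines started with empty counters. As in~\cite{BBM,BCJ,GOVW}, \Min{} proposes each update of a real encoding and \Max{} may charge him for the error. Here, every charge restarts the simulation, so that an unavoidable error is paid at a positive frequency.

Counter values $(i,j)$ are encoded by $2^{-i}3^{-j}$, and we name the counters by the primes $2$ and $3$. A \emph{control state} is an instruction of the machine, or an \emph{audit} $A_S$ with $\emptyset\ne S\subseteq\{2,3\}$. It is a location of \Min{}, entered with $(x,y)=(e,0)$ for some $e\in[0,1]$. Every location described below also has a mirror copy with the clocks exchanged. Prices and rates are $0$ unless stated otherwise.

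\paragraph{Steps.}
A \emph{step with factor} $k\in\{\frac13,\frac12,1,2,3\}$ is a transition, guarded by $y\le1$, from a control state to a fresh location of \Max{} with rate $-18$. All exits of this location are guarded by $y\le1$. If $e'$ is the sum of the delays of both players, the clocks are $(e+e',e')$ when \Max{} leaves. He has two options.
\begin{itemize}
\item He may \emph{check}, choosing $s\in\{6,-6\}$. The play waits at rate $-s$ until $x=2$, then at rate $-s(1+k)$ until $y=2$, pays $2s$ and restarts. The price of the check is
\[
-s(2-e-e')-s(1+k)e+2s=s(e'-ke).
\]
\item He may \emph{accept}, which resets $x$. The play waits until $y=2$ and resets $y$, then waits until $x=2$ and resets $x$. After these two time units the clocks are $(0,e')$, and the play enters the mirror copy of the next control state.
\end{itemize}
A \emph{restart} resets both clocks, waits until $x=1$, resets $y$ and enters the first instruction. The game begins with a restart. The part of a play between two restarts is a \emph{round}.

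\paragraph{Control states.}
An increment of counter $p$ is a step with factor $1/p$. The instruction that tests $p$, and decrements it if possible, offers \Min{} two steps. With factor $1$, he claims that the counter is zero; on accepting, \Max{} chooses between the zero branch and the audit $A_{\{2,3\}\setminus\{p\}}$. With factor $p$, he claims that it is positive; on accepting, \Max{} chooses between the other branch and $A_{\{2,3\}}$.

In $A_S$, \Min{} may take a step with any factor in $S$, which leads back to $A_S$. He may also restart under the guard $x=1\wedge y=0$. The halting instruction has a single transition, with guard $y=0$, which pays $1$ and restarts.

The clocks never exceed $3$, and every cycle contains a restart or an acceptance, so time diverges. Appendix~\ref{app:two} shows that the upper value is at most $0$ if the machine does not halt, and that the lower value is positive if it does. This proves Theorem~\ref{thm:two}.

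\appendix

\section{Simple systems: proofs of Lemmas~\ref{lem:compare} and~\ref{lem:local}}
\label{app:simple}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Suppose that the maximum $D$ of $f_v(t)-f'_v(t)$ is positive. Let $t$ be the largest time at which it is attained, and let $v$ be a node that attains it at $t$. This node is not final. Choose $e=(v,u)$ and $t'\ge t$ that are optimal in~\eqref{eq:simple}, for $f'$ if \Min{} owns $v$, and for $f$ if \Max{} does. With $\omega=p_v(t'-t)+w_e$, we have in both cases
\[
f_v(t)\le\omega+f_u(t')\qquad\text{and}\qquad f'_v(t)\ge\omega+f'_u(t').
\]
Hence $f_u(t')-f'_u(t')\ge D$. So both inequalities are equalities, $t'=t$, and $u$ attains $D$ at $t$. In particular, $e$ is tight for $f$ at $t$. Repeating the argument from $u$ produces a cycle of tight edges, which contradicts genericity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
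Let \Min{} own $v$; the other case is symmetric. By interpolation, the inequalities (S1) hold on all of $[a,b]$. If $v$ is waiting, (S3) gives $f_v(t)\le p_v(t'-t)+f_v(t')$ whenever $t\le t'$. So $f_v(t)$ is at most every term in~\eqref{eq:simple}.

We show, from right to left, that it equals some term. At $r_0$, this is (S2). Let $t\in[r_{i+1},r_i]$. If an edge leaving $v$ is tight at both ends of this piece, it is tight at $t$. Otherwise, (S4) gives $f_v(t)=p_v(r_i-t)+f_v(r_i)$, and the pair $(e,t')$ that gives equality at $r_i$ also gives equality at $t$.
\end{proof}

\section{Divergence and parity: proof of Proposition~\ref{prop:parity}}
\label{app:parity}

We follow Zielonka's recursion~\cite{Zie}, which was adapted to finite mean-payoff parity games in~\cite{CHJ}. Fix $\lambda$ and a subarena $X$. A set $Z\subseteq X$ is a \emph{dominion in $X$} of a player if, in $\G[X]$ and from every configuration of $Z$, he can keep the play in $Z$ and achieve his goal in Proposition~\ref{prop:parity}. For \Min{}, the constants $K$ and $\eps$ must be the same for all these configurations. The goal of \Max{} does not depend on any finite prefix of the play.

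For a player $P$ and $T\subseteq X$, let $\mathrm{Attr}_P(T)$ be the usual attractor in the finite graph of the cells of $X$. From it, $P$ can force a visit to $T$ in fewer than $Q$ moves, without leaving the attractor. Its complement in $X$ is a subarena that $P$ cannot leave in $\G[X]$. Consequently:
\begin{itemize}
\item[$(*)$] a dominion of the opponent of $P$ in $X\setminus\mathrm{Attr}_P(T)$ is also a dominion in $X$.
\end{itemize}
We prove by induction on $|X|$ that $X$ splits into a dominion of \Min{} and a dominion of \Max{}. The empty set is trivial, so let $X\ne\emptyset$.

\paragraph{Finding a non-empty dominion.}
Apply Proposition~\ref{prop:param} to $\G[X]$ twice: once for $w_\lambda$, and once for the weight function $-\rho$, that is, with price $0$ and parameter $1$. If one of the two resulting sets does not contain $X$, then its complement in $X$ is a non-empty dominion of \Max{}.

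Otherwise, from every configuration of $X$, \Min{} has a strategy $\sigma_1$ ensuring $w_\lambda[n]\le K-\eps n$ and a strategy $\sigma_2$ ensuring $\rho[n]\ge\eps n-K$. Let $T$ be the set of cells of $X$ with the largest priority. Let $P$ be \Min{} if this priority is even, and \Max{} otherwise. Split $Y=X\setminus\mathrm{Attr}_P(T)$ by induction. If the part of the opponent of $P$ is non-empty, it is a dominion in $X$ by $(*)$. If it is empty, we claim that all of $X$ is a dominion of $P$.

If $P$ is \Max{}, he follows his strategy for $Y$ during each stay in $Y$, and attracts the play to $T$ the rest of the time. Either the play eventually remains in $Y$, or it visits $T$ infinitely often. He achieves his goal in both cases.

If $P$ is \Min{}, take $K$ and $\eps$ that suit $\sigma_1$, $\sigma_2$ and his strategy for $Y$. He repeats the following block, starting each strategy afresh:
\begin{enumerate}
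\item follow the strategy for $Y$ as long as the play is in $Y$;
\item attract the play to $T$;
\item play $\sigma_2$ for $k$ moves, then $\sigma_1$ for $k'$ moves.
\end{enumerate}
Consider a finished block whose first stage has $n$ moves inside $Y$. Its length is at most $n+Q+k+k'$. Since rewards are non-negative, its reward is at least $\eps n+\eps k-2K$. Its $w_\lambda$-weight is at most $-\eps n+2K+(Q+k)W-\eps k'$. Choose $k$, and then $k'$, so that the reward is at least $\eps n+1$ and the weight is at most $-(\eps n+1)$.

With $\eps'=\min(\eps,1/(Q+k+k'))$, the number $\eps n+1$ is at least $\eps'$ times the length of the block. An unfinished block obeys the same two linear bounds up to an additive constant. So both bounds in the goal of \Min{} hold with $\eps'$ and a larger $K$. The parity condition also holds, since either $T$ is visited infinitely often or some first stage lasts forever. This proves the claim.

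\paragraph{Completing the partition.}
Let $Z$ be a non-empty dominion in $X$, of a player $P$, and let $A=\mathrm{Attr}_P(Z)$. Split $X\setminus A$ by induction. The part of the opponent is a dominion in $X$ by $(*)$. The part of $P$, together with $A$, is a dominion of $P$. He follows his strategy for $X\setminus A$ until the play enters $A$, if it ever does, then attracts it to $Z$, and then follows his strategy for $Z$. For \Min{}, this only changes the constants.

\medskip
We let $X_\lambda$ be the part of \Min{} when $X$ is the set of all cells. The recursion depends on $\lambda$ only through the sets $U_\lambda$ of the games $\G[X]$, hence only through the signs of $\Pol_d$ at $\lambda$. Each call makes at most two recursive calls, on smaller subarenas. So Proposition~\ref{prop:compute} is used $O(2^Q)$ times, which gives the time bound. \qed

\section{Two clocks: end of the proof of Theorem~\ref{thm:two}}
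\label{app:two}

The \emph{ideal value} is the product of the factors of the steps taken so far in the current round.

\paragraph{The machine does not halt.}
Player \Min{} makes only true claims. In an audit, he chooses factors that bring the ideal value up to exactly $1$, and then restarts. In each step, his delay is the new ideal value, which lies in $(0,1]$. When this value is $1$, the guard $y\le1$ prevents \Max{} from waiting, so the restart that ends an audit is indeed enabled.

Consider a step with factor $k$ in which \Max{} waits $u$. Let $u'$ be his delay in the previous step of the round, or $0$ if there is none. Then $e$ exceeds the old ideal value by $u'$, and $e'$ exceeds the new one by $u$. A check therefore costs at most
\[
6|e'-ke|=6|u-ku'|\le18(u+u').
\]
These two delays have themselves contributed $-18(u+u')$ to the price. A round contains at most one check and never reaches the halting instruction. So every finished round has price at most $0$, and $\pi[n]$ is bounded from above. Both averages are at most $0$.

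\paragraph{The machine halts.}
Suppose that it halts after at most $T\ge1$ instructions, and let $N=3T+1$ and $\gamma=3^{-N-T}$. Player \Max{} never waits in the locations of rate $-18$. He checks, with the appropriate sign, as soon as $|e'-ke|\ge\gamma$. Otherwise he accepts, and he opens an audit exactly when \Min{} makes his first false claim of the round.

Factors are at most $3$. Hence, after $n\le N$ accepted steps, the encoding $e$ differs from the ideal value by at most $\gamma(3^n-1)/2<3^{-T}$.

If \Min{} makes no false claim, the round ends within $T$ steps, by a check or at the halting instruction. Otherwise an audit starts within $T$ steps. The ideal value is then a fraction with denominator at most $3^T$, and it can never become $1$ during the audit. Indeed, after a false claim that counter $p$ is positive, the exponent of $p$ in the ideal value is positive and cannot decrease. After a false claim that it is zero, this exponent is negative and cannot change.

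The ideal value thus stays at distance at least $3^{-T}$ from $1$, so \Min{} cannot use the restart of the audit within the first $N$ steps. Moreover, it at least doubles at each step, and is at least $2$ after $2T+1$ steps of the audit. Since $e\le1$, these steps cannot all be accepted, and a check occurs.

Every round therefore ends within $N$ steps, with price at least $\min(1,6\gamma)$. Rounds have a bounded number of moves and a bounded duration, and moves have bounded prices. So the lower limits of both averages are at least a positive constant, whatever \Min{} does. \qed

\end{document}
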